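\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T(M,\omega)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\rank}{rank}
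\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Kuranishi, Teichm\"uller and symplectic markings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32G05, 32G13, 53D35, 14J29}

\begin{document}

\begin{abstract}
We attach to a closed symplectic manifold a Teichm\"uller space of non-uniruled K\"ahler complex structures, which is the classical one in complex dimension one. It is always a Hausdorff analytic space. It is locally the whole Kuranishi space at every manifold with nef canonical bundle, with a non-zero Chern number, or with $b_1=0$. For these manifolds, Catanese's Kur=Teich question thus has a positive answer in all dimensions when markings are taken up to symplectic isotopy. When they are taken up to topological isotopy, the answer is negative already for minimal surfaces of general type. We construct simply connected ones, with arbitrarily large geometric genus, carrying a non-trivial automorphism topologically isotopic to the identity. For smooth markings, we give a positive answer for all irregular surfaces of general type.
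\end{abstract}

\maketitle

\section{Introduction.}

Let $X_0$ be a compact complex manifold and $M$ the underlying smooth manifold. If $X_0$ is a curve of genus at least two, an automorphism isotopic to the identity is the identity. This is why the Kuranishi spaces of curves can be glued into one complex manifold, the Teichm\"uller space, which carries a universal family and has the moduli space as a quotient by a discrete group.

In higher dimension one can still form the quotient $\Teich(M)$ of the space of complex structures by the group $\Diff^0(M)$ of diffeomorphisms smoothly isotopic to the identity. Catanese \cite{Cat13,Cat15} asked when it is locally homeomorphic to the Kuranishi space. Following \cite{KT}, we call this property Kur=Teich. Catanese proved it for K\"ahler manifolds with injective local period map, and asked whether manifolds of general type are \emph{rigidified}, that is, whether the group $\Aut^1(X_0)=\Aut(X_0)\cap\Diff^0(M)$ is trivial. Meersseman \cite{LMStacks,KT,Geo} studied the question at the level of stacks, mainly at generic K\"ahler points. There the local model is the Kuranishi space divided by $\Aut^1(X_0)$, so the original problem of gluing the Kuranishi spaces themselves remains. Cohomological markings do not solve it, since an automorphism may act trivially on cohomology.

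We show that symplectic markings do. Fix a symplectic form $\omega$ on $M$, for instance a K\"ahler form of $X_0$. Consider the complex structures which are tamed by $\omega$, admit a K\"ahler metric and are not uniruled. Identify two of them when they are isotopic \emph{through structures tamed by $\omega$}. We call the quotient the \emph{tame Teichm\"uller space} $\T$. For curves of positive genus, the taming condition is empty and we recover the classical space.

Our main result is Theorem \ref{main}. It states that $\T$ is a Hausdorff analytic space on which the symplectic mapping class group acts properly discontinuously. Moreover, {\slshape $\T$ is locally isomorphic to the Kuranishi space of $X_0$ as soon as $K_{X_0}$ is nef, or some Chern number of $X_0$ is non-zero, or $b_1(X_0)=0$.} This covers all smooth K\"ahler minimal models, all simply connected non-uniruled K\"ahler manifolds and all non-uniruled K\"ahler surfaces. We assume neither genericity nor a Torelli theorem. Since taming is an open condition, the charts are the full Kuranishi spaces and not only their polarized parts. In the remaining non-uniruled cases, we obtain the Kuranishi space up to a finite abelian group, which we could not prove to be trivial. The same method shows that the moduli stack of canonically polarized manifolds is, component by component, the quotient of an analytic space by a discrete group (Corollary \ref{unif}).

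It is natural to ask whether a coarser marking would suffice. Theorem \ref{examples} shows that topological markings do not. For odd $d\geq3$, the minimal model of the surface
\[
u^2=x^d+y,\qquad v^2=y^d+x
\]
is simply connected and of general type, and the involution $(u,v)\mapsto(-u,-v)$ is isotopic to the identity through homeomorphisms. There is also an example of order three. To our knowledge, these are the first non-trivial automorphisms of surfaces of general type which are homotopic to the identity; see \cite{CL,CF} for this problem. The cohomologically trivial automorphism groups of such surfaces recorded in \cite{CF} have order at most two. In the opposite direction, Theorem \ref{irregular} shows that no such automorphism exists if some finite unramified cover of the surface has positive irregularity $q$. Hence Kur=Teich holds for these surfaces in Catanese's original sense. That they are rigidified was known for $q\geq2$ \cite{CLZ,Liu}. We do not know whether our examples are \emph{smoothly} isotopic to the identity, so the smooth question remains open for regular surfaces.

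The proof of Theorem \ref{main} builds on several earlier ideas. Moduli of complex structures compatible with a fixed symplectic form appear in \cite{Fuj92,GST}. The Hausdorff property is a version, for taming forms, of the separation theorem of Matsusaka--Mumford \cite{MM}, Fujiki \cite{Fuj84} and Schumacher \cite{Sch}. Rigidity comes from the absence of Hamiltonian diffeomorphisms of finite order. This was proved by Polterovich \cite{Pol} in the aspherical case, by Atallah--Shelukhin \cite{AS} in the Calabi--Yau and negatively monotone cases, and by Bai--Shelukhin--Wilkins--Xu \cite{BSWX} for all manifolds which are not geometrically uniruled. We need a variant for tamed structures and include a proof. Finally, to pass from Hamiltonian to symplectic isotopies, we compute the rank of the flux group using metrics of constant scalar curvature.

\section{The tame Teichm\"uller space: basic facts}

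Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ and set $a=[\omega]\in H^2(M,\R)$. Let $\I(M)$ be the space of complex structures on $M$, with the $C^\infty$ topology. We write $X_J=(M,J)$ and $J\cdot f=df^{-1}\circ J\circ df$, so that $f:X_{J\cdot f}\to X_J$ is a biholomorphism. The form $\omega$ \emph{tames} $J$ if $\omega(\xi,J\xi)>0$ for every non-zero tangent vector $\xi$.

A compact K\"ahler manifold is \emph{uniruled} if it is covered by rational curves. Otherwise its rational curves lie in a countable union of strict analytic subsets, because the components of its cycle space are compact \cite{Fuj78}. The points lying on no rational curve are then dense.

Let $\I_\omega$ be the set of $J\in\I(M)$ such that $\omega$ tames $J$, and $X_J$ admits a K\"ahler metric and is not uniruled. It is open in $\I(M)$, by the Kodaira--Spencer stability theorem and the deformation invariance of uniruledness \cite{Fuj81}.\footnote{In a small connected Kuranishi space, consider the fibers covered by rational curves of $\omega$-area at most $c$. They form a closed set by Gromov compactness, and an open set because free rational curves deform.} Every non-uniruled K\"ahler structure on $M$ belongs to some $\I_\omega$.

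\begin{definition}
For $J,J'\in\I_\omega$, write $J\sim J'$ if there is a smooth isotopy $(f_t)_{0\leq t\leq1}$ with $f_0=Id$ and $J\cdot f_1=J'$, such that $\omega$ tames $J\cdot f_t$ for all $t$. The \emph{tame Teichm\"uller space} is the topological quotient $\T=\I_\omega/\!\sim$.
\end{definition}

\subsection{The symplectic class of a biholomorphism}
Set $\Mod=\pi_0\Symp(M,\omega)$. Let $\mathcal D$ be the open set of diffeomorphisms $f$ such that $f^*a=a$ and all the forms
\[
\omega_t=(1-t)\,\omega+t\,f^*\omega,\qquad 0\leq t\leq 1,
\]
are non-degenerate. For $f\in\mathcal D$, Moser's lemma gives an isotopy $(m_t)$ with $m_0=Id$ and $m_t^*\omega_t=\omega$. Then $f\circ m_1$ is symplectic, and we set
\[
\mu(f)=[f\circ m_1]\in\Mod.
\]
Two choices of $(m_t)$ differ by a symplectic isotopy, and $(m_t)$ can be chosen continuously in $f$. So $\mu$ is well defined and locally constant. On $\Symp(M,\omega)$ it is the natural projection.

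\begin{lemma}\label{mu}
For $J\in\I_\omega$, let $\mathcal D_J$ be the set of diffeomorphisms $f$ such that $f^*a=a$ and $\omega$ tames $J\cdot f$. Then
\begin{enumerate}[\rm i)]
\item $\Symp(M,\omega)\subset\mathcal D_J\subset\mathcal D$, and $\mu$ induces a bijection $\pi_0(\mathcal D_J)\to\Mod$;
\item $\mu(f\circ f')=\mu(f)\mu(f')$ for $f\in\mathcal D_J$ and $f'\in\mathcal D_{J\cdot f}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion is clear. If $f\in\mathcal D_J$, both $\omega$ and $f^*\omega$ tame $J\cdot f$. So does $\omega_t$, hence $f\in\mathcal D$. Moreover $\omega=m_t^*\omega_t$ tames $J\cdot(f\circ m_t)$. Thus $f\circ m_t$ is a path in $\mathcal D_J$ from $f$ to a symplectomorphism $s$. This proves i).

Join $f'$ to a symplectomorphism $s'$ inside $\mathcal D_{J\cdot f}$. Composing with $f$ joins $f\circ f'$ to $f\circ s'$ inside $\mathcal D_J$. The path $f\circ m_t\circ s'$ then leads to $s\circ s'$ inside $\mathcal D_J$. This proves ii).
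\end{proof}

Consequently, for $J,J'\in\I_\omega$,
\begin{equation}\label{rel}
J\sim J'\iff J'=J\cdot f\ \text{ for some } f\in\mathcal D \text{ with }\mu(f)=1.
\end{equation}
The condition on $f$ does not involve $J$, so the projection $\I_\omega\to\T$ is open. The group $\Mod$ acts on $\T$ by $[J]\cdot[s]=[J\cdot s]$.

Let $X_0=X_{J_0}$ with $J_0\in\I_\omega$. Let $\Aut(X_0,a)$ be the group of automorphisms fixing $a$, and $\Aut^0(X_0)$ its identity component. By Lemma \ref{mu}, $\mu$ is a homomorphism on $\Aut(X_0,a)$. We denote its kernel by $\Aut^\omega(X_0)$. Then
\[
\Aut^0(X_0)\subset\Aut^\omega(X_0)\subset\Aut^1(X_0)\subset\Aut(X_0,a).
\]

\subsection{The Kuranishi space}\label{kur}
We use Kuranishi's theorem in Douady's form \cite{Douady}, with the conventions of \cite[\S3]{KT} on Sobolev completions. Choose a Hermitian metric on $X_0$. The Kuranishi space $K_0\subset\I(M)$ is the space of small $T^{1,0}$-valued $(0,1)$-forms $\varphi$ such that
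\[
\bar\partial\varphi+\tfrac12[\varphi,\varphi]=0,\qquad\bar\partial^*\varphi=0.
\]
Harmonic projection embeds it in $H^1(X_0,\Theta)$, where $\Theta$ is the holomorphic tangent sheaf. It is the base of a holomorphic family which is complete at every point, and universal at every point if $H^0(X_0,\Theta)=0$.

Let $W$ be a small convex neighborhood of $0$ in the space of vector fields orthogonal to $H^0(X_0,\Theta)$, and let $e$ be an exponential chart of $\Diff^0(M)$. The maps
\begin{align}
W\times K_0\ni(\xi,J)&\longmapsto J\cdot e(\xi),\label{slice}\\
W\times\Aut^0(X_0)\ni(\xi,\tau)&\longmapsto \tau\circ e(\xi)\label{chart}
\end{align}
are homeomorphisms onto a neighborhood of $J_0$ in $\I(M)$ and a neighborhood of $\Aut^0(X_0)$ in $\Diff^0(M)$ respectively. For the second one, see \cite[Lemma 4.2]{LMStacks}.

\section{Compactness properties in the non-uniruled setting}

We shall use twice the following form of Gromov compactness \cite[Chapters 4 and 5]{MS}.

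\begin{lemma}\label{gromov}
Let $J_k\to J$ in $\I_\omega$, and let $y\in X_J$ lie on no rational curve. Let $(\Sigma_k)$ be an exhaustion of a Riemann surface $\Sigma$ by open sets containing a point $z_0$. Let $u_k:\Sigma_k\to X_{J_k}$ be holomorphic maps of bounded $\omega$-area with $u_k(z_0)=y$. Then a subsequence converges, outside a finite set, to a holomorphic map $u:\Sigma\to X_J$ of finite area with $u(z_0)=y$.
\end{lemma}

Indeed, the limit consists of a map $u$ with finitely many trees of rational curves attached to it. The point $y=\lim u_k(z_0)$ either equals $u(z_0)$ or lies on one of these rational curves.

\begin{lemma}\label{kahlerclass}
For $J\in\I_\omega$, the $(1,1)$-component $\alpha$ of $a$ in the Hodge decomposition of $X_J$ is a K\"ahler class.
\end{lemma}

\begin{proof}
Let $\kappa_0$ be a K\"ahler form. For small $\varepsilon>0$, the form $\omega-\varepsilon\kappa_0$ tames $J$. So, for every K\"ahler form $\kappa$ and every irreducible analytic subset $Y$ of dimension $p\geq1$,
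\[
\int_Y(\alpha-\varepsilon[\kappa_0])\,[\kappa]^{p-1}=\int_Y(\omega-\varepsilon\kappa_0)\wedge\kappa^{p-1}\geq0.
\]
By Demailly--P\u aun \cite{DP}, these inequalities characterize nef classes. Hence $\alpha-\varepsilon[\kappa_0]$ is nef and $\alpha$ is K\"ahler.
\end{proof}

The next statement is the separation theorem of \cite{MM,Fuj84,Sch}, extended to a class $a$ which need not be of type $(1,1)$.

\begin{proposition}\label{proper}
Let $J_k\to J$ and $J'_k\to J'$ in $\I_\omega$. Let $f_k:X_{J_k}\to X_{J'_k}$ be biholomorphisms with $f_k^*a=a$. Then a subsequence of $(f_k)$ converges in $\Diff(M)$ to a biholomorphism $X_J\to X_{J'}$.
\end{proposition}

\begin{proof}
Write $X=X_J$ and $X'=X_{J'}$, and let $p,q$ be the two projections of $M\times M$. By \eqref{slice}, we may assume that $J_k$ and $J'_k$ lie in the Kuranishi spaces of $X$ and $X'$. The graph $Z_k$ of $f_k$ is then a compact analytic subset of the product of the two Kuranishi families.

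\emph{Step 1: the limit cycle.} Decompose the taming form $\Omega=p^*\omega+q^*\omega$ into types as $h+\sigma+\bar\sigma$, with $h$ positive of type $(1,1)$ and $\sigma$ of type $(2,0)$. On $Z_k$, all the forms $h^{n-2j}\wedge\sigma^j\wedge\bar\sigma^j$ are non-negative. Therefore
\[
\int_{Z_k}h^n\leq\int_{Z_k}\Omega^n=2^n\int_M\omega^n,
\]
and the volumes of the $Z_k$ are bounded. By Bishop's theorem \cite{Bishop}, a subsequence converges to an effective $n$-cycle $Z$ of $X\times X'$, both as currents and in the Hausdorff topology. The real homology class of $Z_k$ is eventually equal to that of $Z$. So the correspondence $Z$ acts on $H^*(M,\R)$ as $f_k^*$, for large $k$.

In particular, $Z$ has degree one over each factor. Exactly one component $Z^0$ of $Z$ dominates $X$. It has multiplicity one and is the graph of a meromorphic map $f:X\dashrightarrow X'$. Above the complement of a strict analytic subset $N\subset X$, the support of $Z$ is the graph of a holomorphic map. Thus $f_k\to f$ locally uniformly on $X\setminus N$.

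\emph{Step 2: $f$ is bimeromorphic.} It suffices to prove that $Y=q(Z^0)$ equals $X'$. Assume not, and choose $y\in X'\setminus Y$ lying on no rational curve. We may assume that $x_k=f_k^{-1}(y)$ converges. Relative coordinates on the Kuranishi family give holomorphic charts $\chi_k$ of $X_{J_k}$, defined on a fixed neighborhood of the closed unit ball $\bar B\subset\C^n$, with $\chi_k(0)=x_k$ and converging to a chart $\chi$ of $X$.

Set $T_k=(f_k\circ\chi_k)^*\omega$. This form is closed and non-negative on complex lines. Apply Stokes' formula to a primitive of $T_k$ and integrate along the fibers of the Hopf map $\partial B\to\PP^{n-1}$. This gives
\[
\int_{\ell\in\PP^{n-1}}\Big(\int_{\ell\cap B}T_k\Big)\,d\ell=c_n\int_BT_k\wedge(dd^c|z|^2)^{n-1}
\]
with $c_n>0$. The right-hand side is at most a constant times the volume of $Z_k$. By Fatou's lemma, for almost every line $\ell$ the areas $\int_{\ell\cap B}T_k$ have a bounded subsequence. Choose such a line with $\chi(\ell\cap B)\not\subset N$.

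Apply Lemma \ref{gromov} to the discs $u_k=f_k\circ\chi_k|_{\ell\cap B}$. The limit $u$ satisfies $u(0)=y$. But $u=f\circ\chi$ outside a discrete set, so $u$ takes its values in $Y$. This is a contradiction.

\emph{Step 3: $Z=Z^0$.} Let $\alpha,\alpha'$ be the K\"ahler classes of $X,X'$ given by Lemma \ref{kahlerclass}. The correspondence $Z$ fixes $a$ and preserves Hodge types. Hence $f_k^*\alpha'=\alpha$ for large $k$. Setting $V=\int\alpha^n=\int\alpha'^{\,n}$, we get
\[
\int_Z(p^*\alpha+q^*\alpha')^n=2^nV.
\]
Let $\widetilde Z$ be a K\"ahler resolution of $Z^0$, with projections still denoted by $p,q$. By Step 2, the nef classes $p^*\alpha$ and $q^*\alpha'$ both have volume $V$ on $\widetilde Z$. The Khovanskii--Teissier inequalities \cite[\S5]{Dem} give $\int_{\widetilde Z}(p^*\alpha)^i(q^*\alpha')^{n-i}\geq V$ for all $i$. So $Z^0$ alone contributes at least $2^nV$. Any other component would contribute a positive amount, because $p^*\alpha+q^*\alpha'$ is a K\"ahler class on $X\times X'$. Thus $Z=Z^0$.

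\emph{Step 4: $f$ is biholomorphic.} By Step 3, we have $p_*q^*\alpha'=\alpha$ and $q_*p^*\alpha=\alpha'$. Let $\kappa'$ be a K\"ahler form in $\alpha'$. The closed positive $(1,1)$-current $p^*p_*q^*\kappa'$ agrees with the smooth form $q^*\kappa'$ outside the exceptional locus of $p$. Their difference is therefore a closed positive current, with class $p^*\alpha-q^*\alpha'$. By symmetry, the opposite class also contains a closed positive current. Since $\widetilde Z$ is K\"ahler, both currents vanish and $p^*\alpha=q^*\alpha'$.

Let $F$ be a positive-dimensional irreducible component of a fiber of $p$, and $\widetilde\kappa$ a K\"ahler form on $\widetilde Z$. Then $\int_Fq^*\kappa'\wedge\widetilde\kappa^{\dim F-1}=0$, so $q$ is constant on $F$. The fibers of $p$ are connected, hence $f$ is holomorphic. By symmetry, so is $f^{-1}$. We may now take $N=\emptyset$ in Step 1. So $f_k\to f$ uniformly, and then in the $C^\infty$ topology by Cauchy's estimates.
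\end{proof}

\begin{corollary}\label{compact}
Let $J_0\in\I_\omega$. The Lie group $\Aut(X_0,a)$ is compact. The Kuranishi space $K_0$ can be chosen invariant under this group, and then $\Aut^0(X_0)$ fixes each point of $K_0$. The dimension of $\Aut^0(X_J)$ is locally constant on $\I_\omega$.
\end{corollary}

\begin{proof}
Compactness is Proposition \ref{proper} for constant sequences. Use an invariant Hermitian metric in \S\ref{kur}. Then $K_0$ is invariant and its embedding in $H^1(X_0,\Theta)$ is equivariant. The group $\Aut^0(X_0)$ is a compact connected complex Lie group, so its holomorphic representation on $H^1(X_0,\Theta)$ is trivial. It therefore fixes $K_0$ pointwise. In particular $\Aut^0(X_0)\subset\Aut^0(X_J)$ for $J\in K_0$. The last assertion follows from the upper semicontinuity of $h^0(X_J,\Theta)$.
\end{proof}

From now on, $K_0$ is always chosen invariant.

\section{The isotropy groups}

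\subsection{Hamiltonian automorphisms}
When $\omega$ is a K\"ahler form for $J$, the following statement is a case of the theorem of \cite{BSWX} recalled in the introduction. Here $J$ is only tamed, but it is invariant, and this allows a short direct proof.

\begin{proposition}\label{ham}
Let $J\in\I_\omega$. If $g\in\Aut(X_J)$ has finite order and belongs to $\Ham(M,\omega)$, then $g=Id$.
\end{proposition}

\begin{proof}
We use one consequence of the deformation invariance of Gromov--Witten invariants \cite{LT,HS}. Consider on $S^2\times M$ a symplectic form deformation equivalent to a product form, and an almost complex structure tamed by it. Then \emph{through every point there passes a genus zero stable map of class $[S^2\times\{pt\}]$}. Indeed, for a product structure the only such maps are the horizontal spheres. They are regular, so the one-point invariant is $1$.

Let $m$ be the order of $g$. Let $H_t$ be a $1$-periodic Hamiltonian whose flow $\phi_t$ satisfies $\phi_1=g$. Its vector field $\xi_t$ is given by $\iota_{\xi_t}\omega=dH_t$, and $\phi_{t+1}=\phi_t\circ g$. The tamed structures $J_t=(\phi_t)_*J$ are $1$-periodic in $t$, because $g$ preserves $J$.

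View $S^2$ as the cylinder $\R\times\R/\Z$, with coordinates $(s,t)$, completed by two points. Fix $R>0$. Let $\beta(s)$ be equal to $1$ for $|s|\leq R$, to $0$ for $|s|\geq R+1$, and monotone on the two remaining intervals. The space of tamed almost complex structures is contractible. So there is a smooth family $J_{s,t}$ of them, equal to $J_t$ for $|s|\leq R$ and to $J$ for $|s|\geq R+1$. Define $\widetilde J$ on $S^2\times M$ by
\[
\widetilde J=J_{s,t}\ \text{ on }TM,\qquad \widetilde J\,\partial_s=\partial_t+\beta\,\xi_t.
\]
It is tamed by $\omega+d(\beta H_t\,dt)+\sigma$, where $\sigma$ is a large area form on $S^2$. Scaling $H$ down to zero deforms this form to a product form.

Let $x\in X_J$ lie on no rational curve, and take a stable map as above through $((0,0),x)$. The projection to $S^2$ is holomorphic. So one component is the graph of a map $u:S^2\to M$ satisfying
\[
\partial_tu-\beta\,\xi_t(u)=J_{s,t}\,\partial_su,
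\]
and the other components lie in fibers. Since $J_{0,0}=J$, no non-constant component of the second kind passes through the chosen point. Hence $u(0,0)=x$. The integrals of $\omega$ over all components add up to zero, so $\int u^*\omega\leq0$. Integrating by parts,
\begin{equation}\label{energy}
\int\omega(\partial_su,J_{s,t}\partial_su)\,ds\,dt=\int u^*\omega-\int\beta'(s)H_t(u)\,ds\,dt\leq2\max|H|.
\end{equation}

For $|s|<R$ and $t\in\R$, set $v_R(s,t)=\phi_t^{-1}(u(s,t))$. This map is $J$-holomorphic and satisfies
\[
v_R(0,0)=x,\qquad v_R(s,t+1)=g^{-1}(v_R(s,t)).
\]
It is therefore defined on $(-R,R)\times\R/m\Z$. By \eqref{energy}, its area is bounded independently of $R$. Let $R\to\infty$. Lemma \ref{gromov} gives a holomorphic map $v:\R\times\R/m\Z\to X_J$ of finite area satisfying the same two identities. By removal of singularities, $v$ extends to $\PP^1$. It passes through $x$, so it is constant, and $g(x)=x$. Such points $x$ are dense, hence $g=Id$.
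\end{proof}

\subsection{Flux}
Let $\Gamma_\omega\subset H^1(M,\R)$ be the \emph{flux group}, formed by the fluxes of loops of symplectomorphisms. It is discrete \cite{Ono}. The flux defines a continuous homomorphism $\Symp^0(M,\omega)\to H^1(M,\R)/\Gamma_\omega$ with kernel $\Ham(M,\omega)$.

\begin{proposition}\label{embed}
Let $J_0\in\I_\omega$. The group $\Aut^\omega(X_0)$ embeds in the torus $(\Gamma_\omega\otimes\R)/\Gamma_\omega$. In particular, $\Aut^\omega(X_0)=\Aut^0(X_0)$ if
\begin{equation}\label{rank}
\rank\Gamma_\omega\leq\dim_\R\Aut^0(X_0).
\end{equation}
\end{proposition}

\begin{proof}
The group $G=\Aut^\omega(X_0)$ is compact by Corollary \ref{compact}. Let $\bar\omega$ be the average of $\omega$ over $G$. All the forms in the segment from $\omega$ to $\bar\omega$ tame $J_0$ and have class $a$. Moser's isotopy for this segment takes $J_0$ to an equivalent structure, and conjugates $G$ to a group preserving $\omega$. By Lemma \ref{mu}, we may thus assume that $G$ preserves $\omega$. As $\mu$ is trivial on $G$, we then have $G\subset\Symp^0(M,\omega)$.

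The kernel of the flux on $G$ is a compact Lie group. By Proposition \ref{ham} it is torsion-free, hence trivial. The image of $G$ is compact, so it lies in the maximal compact subgroup $(\Gamma_\omega\otimes\R)/\Gamma_\omega$. Under \eqref{rank}, the subgroup $\Aut^0(X_0)$ already maps onto this torus.
\end{proof}

The first part of the next statement is a standard argument, compare \cite{KKM}.

\begin{proposition}\label{flux}
Let $J_0\in\I_\omega$.
\begin{enumerate}[\rm i)]
\item If $b_1(M)=0$, or if some Chern number of $X_0$ is non-zero, then $\Gamma_\omega=0$.
\item If $X_0$ has a K\"ahler metric of constant scalar curvature, in any K\"ahler class, then \eqref{rank} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
A loop of symplectomorphisms based at the identity is a map $\Phi:S^1\times M\to M$. The formula $\Phi^*c=c+[dt]\cup Dc$ defines a derivation $D$ of degree $-1$ of $H^*(M,\R)$, and the flux of the loop is $Da$. The differential of the loop identifies $\Phi^*TM$ with the pull-back of $TM$ by the projection, as symplectic bundles. So $D$ kills all Chern classes. Let $\mathfrak D$ be the real vector space spanned by these derivations. Then $\rank\Gamma_\omega=\dim\{Da\mid D\in\mathfrak D\}$.

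Let $D\in\mathfrak D$ and $\eta\in H^1(M,\R)$. For $c\in H^{2n}(M,\R)$, the product $\eta\,c$ vanishes, hence
\begin{equation}\label{leibniz}
(D\eta)\,c=\eta\,Dc,\qquad\text{with }D\eta\in\R.
\end{equation}
Let $\kappa$ be a K\"ahler form on $X_0$, and let $\theta$ be the harmonic representative of $D[\kappa]$. Taking $c=[\kappa]^n$ gives
\begin{equation}\label{first}
(D\eta)\int\kappa^n=n\int\eta\wedge\theta\wedge\kappa^{n-1}.
\end{equation}
If $\theta=0$, then $D$ vanishes on $H^1$. Taking $c=a\,[\kappa]^{n-1}$ in \eqref{leibniz}, we get $\eta\,(Da)\,[\kappa]^{n-1}=0$ for all $\eta$, and $Da=0$ by the hard Lefschetz theorem. Thus
\begin{equation}\label{bound}
\rank\Gamma_\omega\leq\dim\{D[\kappa]\mid D\in\mathfrak D\}.
\end{equation}

i) The case $b_1(M)=0$ is clear. If $c$ is a non-zero product of Chern classes of top degree, \eqref{leibniz} shows that $D$ vanishes on $H^1$. Then $\theta=0$ by \eqref{first} and the hard Lefschetz theorem. We conclude with \eqref{bound}.

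ii) Take $\kappa$ of constant scalar curvature. Let $\rho$ be its Ricci form, so that $r=\tr_\kappa\rho$ is constant and $D[\rho]=0$. Take for $\eta$ the harmonic form $\pm J_0\theta$, with the sign for which the $(1,1)$-form $b=\eta\wedge\theta$ is non-negative. Equation \eqref{leibniz} for $c=[\rho][\kappa]^{n-1}$ reads
\[
(D\eta)\int\rho\wedge\kappa^{n-1}=(n-1)\int b\wedge\rho\wedge\kappa^{n-2},
\]
the right-hand side being zero if $n=1$. By \eqref{first}, the left-hand side equals $\frac rn\int(\tr_\kappa b)\,\kappa^n$. For the right-hand side, we use the pointwise identity
\[
n(n-1)\,b\wedge\rho\wedge\kappa^{n-2}=\big(r\tr_\kappa b-\langle b,\rho\rangle\big)\,\kappa^n.
\]
It follows that $\int\langle b,\rho\rangle\,\kappa^n=0$, that is $\int\mathrm{Ric}(\theta^\sharp,\theta^\sharp)\,\kappa^n=0$. By Bochner's formula, the harmonic form $\theta$ is parallel. So $\theta^\sharp$ is a parallel vector field, hence an infinitesimal automorphism of $X_0$. Together with \eqref{bound}, this proves \eqref{rank}.
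\end{proof}

\section{Local structure of the tame Teichm\"uller space}

We can now prove our main result. Let $\mathcal N$ be the kernel of the map $\Mod\to\pi_0\Diff(M)$.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a closed connected symplectic manifold.
\begin{enumerate}[\rm i)]
\item $\T$ is a Hausdorff reduced analytic space. A neighborhood of the point $X_0$ is isomorphic to the quotient of the reduced Kuranishi space by the finite abelian group $\Aut^\omega(X_0)/\Aut^0(X_0)$.
\item This group is trivial, so that Kur=Teich holds at $X_0$, in each of the following cases:
\begin{enumerate}[\rm a)]
\item $b_1(M)=0$;
\item some Chern number of $X_0$ is non-zero;
\item some point in the connected component of $X_0$ has nef canonical bundle, or more generally has a K\"ahler metric of constant scalar curvature.
\end{enumerate}
\item In cases {\rm a)} and {\rm b)}, the Kuranishi spaces glue together with their nilpotent structure. The resulting analytic space carries a family which is the Kuranishi family at every point.
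\item $\Mod$ acts properly discontinuously on $\T$. The quotient $\T/\mathcal N$ is an open subset of $\Teich(M)$, and the stabilizer of $X_0$ in $\mathcal N$ is $\Aut^1(X_0)/\Aut^\omega(X_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) The relation $\sim$ is open. Its graph is closed by \eqref{rel} and Proposition \ref{proper}: the limit biholomorphism lies in $\mathcal D$ by Lemma \ref{mu}, and $\mu$ is locally constant. So $\T$ is Hausdorff.

Take $W$ and $K_0$ so small that the image of \eqref{slice} lies in $\I_\omega$. The isotopy $e(t\xi)$ shows that $J\cdot e(\xi)\sim J$ for $J\in K_0$ and $\xi\in W$. Hence the natural map $K_0\to\T$ is continuous and open. By \eqref{rel}, it is invariant under $G=\Aut^\omega(X_0)$. By Corollary \ref{compact} and Proposition \ref{embed}, $G$ acts on $K_0$ through the finite abelian group $G/\Aut^0(X_0)$.

We claim that the fibers of this map are the $G$-orbits if $K_0$ is small enough. Otherwise, there are sequences $J_k,J'_k\in K_0$ converging to $J_0$, with $J_k$ and $J'_k$ in different orbits, such that $J'_k=J_k\cdot f_k$ and $\mu(f_k)=1$. By Proposition \ref{proper}, we may assume that $f_k$ converges to some $g\in\Aut(X_0,a)$. Then $\mu(g)=1$, so $g\in G$. For large $k$, \eqref{chart} allows us to write $f_k=g\circ\tau_k\circ e(\xi_k)$ with $\tau_k\in\Aut^0(X_0)$ and $\xi_k\in W$. Thus
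\[
J'_k=\big(J_k\cdot(g\circ\tau_k)\big)\cdot e(\xi_k).
\]
Since \eqref{slice} is injective, $J'_k=J_k\cdot(g\circ\tau_k)$, a contradiction. So $K_0/G\to\T$ is an open embedding.

Consider two such charts and two points $J\in K_0$, $J'\in K_0'$ related by a biholomorphism $f$ with $\mu(f)=1$. The family over $K_0$ is complete at $J$. So $f$ extends to a morphism of families over a holomorphic map $\psi$ from a neighborhood of $J'$ in $K'_0$ to $K_0$. As $\mu$ is locally constant, $\psi$ lifts the transition map between the two charts. The transition maps are therefore holomorphic.

ii) Cases a) and b) follow from Propositions \ref{embed} and \ref{flux}. A compact K\"ahler manifold with nef canonical bundle has a K\"ahler metric of constant scalar curvature, by Sj\"ostr\"om Dyrefelt's theorem \cite{SD}. So in case c), inequality \eqref{rank} holds at one point of the component. Its left-hand side depends only on $(M,\omega)$, and its right-hand side is locally constant by Corollary \ref{compact}. Hence it holds at $X_0$, and Proposition \ref{embed} applies.

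iii) Here $\Gamma_\omega=0$, so $\Aut^\omega(X_J)$ is trivial for all $J\in\I_\omega$. In particular $H^0(X_J,\Theta)=0$, and the Kuranishi families are universal at each of their points. The biholomorphism $f$ used above is unique. It extends uniquely to an isomorphism between the germs of the two families, over their possibly non-reduced bases. By uniqueness, these isomorphisms satisfy the cocycle condition.

iv) By Lemma \ref{mu}, $[J']=[J]\cdot\gamma$ if and only if $J'=J\cdot f$ for some $f\in\mathcal D_J$ with $\mu(f)=\gamma$. Suppose that $[J_k]$ and $[J_k]\cdot\gamma_k$ both converge. Lift them to convergent sequences of $\I_\omega$ using the charts. Proposition \ref{proper} shows that $(\gamma_k)$ has a constant subsequence. So the action is properly discontinuous. Finally, $\mu(f)\in\mathcal N$ if and only if $f\in\Diff^0(M)$. This gives the stabilizers, and shows that the continuous open map $\T/\mathcal N\to\Teich(M)$ is injective.
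\end{proof}

\begin{remark}
Uniruled manifolds have to be excluded. The Kuranishi space of the Hirzebruch surface $\mathbb F_2$ is a disc, and the family is locally trivial over the punctured disc. All non-zero points of a small disc are thus isotopic through tamed structures.
\end{remark}

For polarized manifolds, the flux causes no difficulty and we obtain a statement with no additional hypothesis. We consider the analytic stack of pairs $(X,L)$, where $X$ is a non-uniruled projective manifold and $L$ an ample line bundle, with the scalar automorphisms of $L$ factored out. It is a separated Deligne--Mumford stack \cite{MM}.

\begin{corollary}\label{unif}
Every connected component of this stack is the quotient stack of an analytic space by a discrete group. The same holds for the stack of canonically polarized manifolds.
\end{corollary}

\begin{proof}
A positively curved metric on $L$ defines a circle bundle with connection over $X$, whose curvature is a K\"ahler form. Fix one such bundle $P$ for the given component. Let $Q$ be the group of its connection-preserving automorphisms, covering arbitrary diffeomorphisms of the base. The identity component of $Q$ acts on the base by Hamiltonian diffeomorphisms.

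Consider the pairs formed by a positively curved metric on $L$ and an isomorphism of $P$ with the associated bundle with connection. Let $E(X,L)$ be the set of path components of the space of such pairs. Positively curved metrics form a convex set. Moreover, a path of connections with symplectic curvature is induced by an isotopy, obtained by lifting Moser's vector field horizontally. So $E(X,L)$ is a $\pi_0(Q)$-torsor, locally constant in families, on which scalars act trivially. These torsors define a Galois covering of the stack with group $\pi_0(Q)$.

An automorphism $g$ of $(X,L)$ has finite order. So it has a lift to $L$ preserving a positively curved metric. If $g$ fixes an element of $E(X,L)$, it is Hamiltonian for the corresponding K\"ahler form, and $g=Id$ by Proposition \ref{ham}. The covering thus has trivial isotropy groups and is an analytic space. For canonically polarized manifolds, use $L=K_X$.
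\end{proof}

\section{The case of surfaces of general type}

Theorem \ref{main} ii) applies to every surface of general type, since $c_2>0$. We now compare this with what coarser markings give.

\subsection{Simply connected surfaces}
For odd $d\geq3$, let $S_d$ be the minimal model of the affine surface
\begin{equation}\label{Ud}
U_d:\qquad u^2=x^d+y,\qquad v^2=y^d+x,
\end{equation}
and let $g(x,y,u,v)=(x,y,-u,-v)$. Let $S'$ be the minimal model of
\begin{equation}\label{Uprime}
U':\qquad u^2-2v=x^3,\qquad v^2-2u=y^3-3xy,
\end{equation}
and let $h(x,y,u,v)=(\zeta x,\zeta^2y,u,v)$ with $\zeta=e^{2i\pi/3}$. The surfaces $S_3$ and $S'$ are special members of the family with $K^2=p_g=1$ described in \cite{Cat79}.

\begin{theorem}\label{examples}
The surfaces $S_d$ and $S'$ are simply connected and of general type, and $p_g(S_d)\geq(d-1)^2/4$. Moreover,
\begin{enumerate}[\rm i)]
\item the automorphisms $g$ of $S_d$ and $h$ of $S'$, of orders $2$ and $3$, act trivially on integral cohomology and are isotopic to the identity through homeomorphisms;
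\item $g$ and $h$ act non-trivially on the reduced Kuranishi germs of $S_3$ and $S'$.
\end{enumerate}
In particular, Kur=Teich fails for $S_3$ and $S'$ if markings are taken up to topological isotopy, or up to homotopy.
\end{theorem}

\begin{proof}
\emph{Step 1: a projective model of $U_d$.} At a singular point of $U_d$, we would have $u=v=0$ and $d^2(xy)^{d-1}=1$. But \eqref{Ud} then gives $(xy)^d=xy$, which is incompatible. So $U_d$ is smooth. Its closure $X_d$ in the weighted projective space $\PP(1,2,2,d,d)$, with coordinates $z,x,y,u,v$, has equations
\[
u^2=x^d+z^{2d-2}y,\qquad v^2=y^d+z^{2d-2}x.
\]
The curve $C=\{z=0\}$ is parametrized by $(0,s^2,t^2,s^d,t^d)$. It is irreducible and avoids the singular locus of the ambient space. The surface $X_d$ is smooth at the points of $C$ where $uv\neq0$. The two remaining points are exchanged by the symmetry of the equations. Near one of them, setting $y=1$ and solving for $v$ near $1$, we find the isolated singularity
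\begin{equation}\label{sing}
u^2=x^d+z^{2d-2}.
\end{equation}
It has a $\C^*$-action with weights $(d,\,2d-2,\,d(d-1))$ on $(z,x,u)$. Let $\widetilde X_d$ be the minimal resolution of $X_d$.

\emph{Step 2: general type.} By adjunction, $K_{X_d}=\mathcal O(2d-5)$. For $d=3$, the singularity \eqref{sing} is of type $E_6$. So $S_3=\widetilde X_3$ is minimal of general type, with $K^2=p_g=1$.

For $d\geq5$, consider the canonical sections $z^{2d-5-2i-2j}x^iy^j$ with $0\leq i,j\leq(d-3)/2$. Near \eqref{sing}, such a section is a unit times the form $z^{2d-5-2i-2j}x^i\,dx\wedge dz/u$. This form has weight
\[
d^2-d-2-2i-2dj\ \geq\ 2d-2-2i\ >\ 0.
\]
It is therefore square integrable near the singular point, and extends holomorphically to the resolution. By symmetry the same holds at the other point. This gives $(d-1)^2/4$ independent holomorphic $2$-forms. Among their ratios are $x$ and $y$, so the canonical map is generically finite and $S_d$ is of general type.

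\emph{Step 3: the fundamental group.} Eliminating $y$, we write $U_d$ as
\[
v^2=(u^2-x^d)^d+x.
\]
The right-hand side is monic of even degree in $u$. Adding two points at infinity to each fiber of the function $x$, we get a smooth surface $V$, proper over $\C$, with connected fibers and a section. So $\pi_1(V)$ is generated by the fundamental group of a general fiber. The fiber over $0$ is the completion of $v^2=u^{2d}$. It consists of two spheres meeting at one point, hence is simply connected. It has a simply connected neighborhood, which contains a general fiber. Thus $V$ is simply connected. So is any smooth compactification of $V$, and so is $S_d$ by birational invariance.

\emph{Step 4: the action of $g$ on cohomology.} Write $g=\sigma_u\sigma_v$, where $\sigma_u$ and $\sigma_v$ change the signs of $u$ and of $v$. The quotient $U_d/\sigma_v$ is the surface $u^2=x^d+y$, which is isomorphic to $\C^2$. Hence $\sigma_v$ has no non-zero invariant in $H^2(U_d,\Q)$, and acts there as $-1$. The same holds for $\sigma_u$. So $g$ acts trivially on $H^2(U_d,\Q)$.

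In the weighted projective space, $g$ is also the map $z\mapsto-z$. It preserves $C$. Near \eqref{sing}, it is the element $-1$ of the connected group $\C^*$, so it preserves each exceptional curve. The same holds at the other singular point. Thus $g$ preserves every component of $\widetilde X_d\setminus U_d$. The classes of these components span the kernel of $H^2(\widetilde X_d,\Q)\to H^2(U_d,\Q)$. Since $g$ has finite order, it acts trivially on $H^2(\widetilde X_d,\Q)$. It induces an automorphism of the minimal model, acting trivially on the torsion-free group $H^2(S_d,\Z)$.

\emph{Step 5: the surface $S'$.} At a singular point of $U'$, we would have $uv=1$, $y=vx^2$ and $x=y^2$. If $y=0$, then \eqref{Uprime} gives $(uv)^2=4uv$. If $y\neq0$, then $u=y^3$ and $x^3=u^2$, so $v=0$. Both are impossible, and $U'$ is smooth. Its closure $X'\subset\PP(1,2,2,3,3)$ is
\[
u^2-2vz^3=x^3,\qquad v^2-2uz^3=y^3-3xyz^2.
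\]
It has the same curve at infinity $C$ as $X_3$, and two singular points on it.

Near the point where $y=v=1$, the equation is $u^2=x^3+2vz^3$ with $v$ a unit. This is a singularity of type $D_4$. Near the point where $x=u=1$, we have $u=1+vz^3+O(v^2z^6)$. Setting $w=y-z$, the second equation becomes
\[
(v-z^6)^2=z^{12}+3zw^2+w^3+O(v^2z^9).
\]
For the weights $(2,11,12)$ on $(z,w,v)$, the last two terms have weight greater than $24$. So this singularity is of type $D_{13}$.

Both $X'$ and $X_3$ are limits of smooth complete intersections of type $(6,6)$, which form a connected family with ample canonical bundle. By simultaneous resolution of rational double points \cite{Brieskorn}, $S'$ and $S_3$ are deformations of these smooth surfaces. Hence $S'$ is simply connected, with Euler number $12\chi-K^2=23$. The rational cohomology of $X'$ is therefore concentrated in even degrees and has dimension $23-4-13=6$.

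The automorphism $h$ has four fixed points on $U'$, given by $x=y=0$. On $C$ it fixes only the two singular points. Its Lefschetz number on $X'$ is thus $6$, so it acts trivially on $H^*(X',\Q)$. Having order $3$, it acts trivially on the graph $D_{13}$. At the other singular point it reads $(z,x,u)\mapsto(\zeta^2z,\zeta^2x,u)$. It preserves each of the three lines $x^3+2z^3=0$, which correspond to the ends of the graph $D_4$. So $h$ preserves all exceptional curves and acts trivially on $H^2(S',\Z)$.

\emph{Step 6: conclusion.} An orientation-preserving homeomorphism of a closed simply connected $4$-manifold which acts trivially on $H_2$ is isotopic to the identity through homeomorphisms. This is Quinn's theorem \cite{Quinn}, with the correction in \cite{GGHKP}. It proves i).

The trivalent vertex of $E_6$ in $S_3$, or of $D_4$ in $S'$, is a $(-2)$-curve $E$ on which the automorphism has three fixed points. So $E$ is a connected component of the fixed locus. Assume that the automorphism fixes every point of an invariant Kuranishi space $K_0$. It is then holomorphic for every $J\in K_0$, so $E$ is a holomorphic $(-2)$-curve of every $X_J$. But by Step 5 there are arbitrarily small deformations with ample canonical bundle, and these contain no such curve. This proves ii).
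\end{proof}

\begin{remark}\label{dichotomy}
By Propositions \ref{embed} and \ref{flux}, the symplectic classes $\mu(g)$ and $\mu(h)$ are non-trivial for every taming form. So the rigidity in Theorem \ref{main} cannot be deduced from any invariant of homeomorphisms up to isotopy.
\end{remark}

\subsection{Irregular surfaces}

\begin{theorem}\label{irregular}
Let $S$ be a surface of general type having a finite unramified cover with $b_1>0$. Every automorphism of $S$ homotopic to the identity is the identity. In particular $S$ is rigidified, and $\Teich(M)$ is locally homeomorphic at $S$ to the Kuranishi space.
\end{theorem}

\begin{proof}
Let $g$ be such an automorphism. Lifting the homotopy to the cover, we may assume that $b_1(S)>0$. Let $m$ be the order of $g$, which is finite, and let $\pi:S\to A$ be the Albanese map. The Euler number of $S$ is positive, so $g$ has a fixed point. As $g$ acts trivially on holomorphic $1$-forms, $\pi\circ g=\pi$.

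Let $\rho$ be a unitary character of $\pi_1(A)$ and $L_\rho$ the associated local system. The equality $\pi\circ g=\pi$ defines an action of $\langle g\rangle$ on $H^*(S,\pi^*L_\rho)$. This space is non-zero, since its Euler characteristic is that of $S$. Composing the homotopy with $\pi$ gives a loop of maps $S\to A$, whose tracks are loops in a fixed class $\ell\in\pi_1(A)$. By homotopy invariance, $g$ acts on $H^*(S,\pi^*L_\rho)$ as the scalar $\rho(\ell)^{\pm1}$. So $\rho(\ell)^m=1$ for every $\rho$. This forces $\ell=0$, and all these actions are trivial.

By Hodge theory, $g$ acts trivially on $H^*(S,\pi^*P)$ for every $P\in\mathrm{Pic}^0(A)$. Factor $\pi$ through $S/\langle g\rangle$ and split $R\pi_*\mathcal O_S$ according to the eigenvalues of $g$. Let $\mathcal F$ be the sum of the summands with eigenvalue different from $1$. Then $H^*(A,\mathcal F\otimes P)=0$ for all $P$. The Fourier--Mukai transform of $\mathcal F$ therefore vanishes. This transform is an equivalence \cite{Mukai}, so $\mathcal F=0$.

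By generic base change, $g$ acts trivially on $H^*(F,\mathcal O_F)$, where $F$ is the fiber over a general point of $\pi(S)$. Now $F$ is either a finite set or a smooth curve whose components have genus at least two. In both cases $g$ is the identity on $F$. Hence $g=Id$. The last assertion follows from Theorem \ref{main} i) and iv).
\end{proof}

\section{Open Problems}

The hypotheses a), b) and c) of Theorem \ref{main} are only used to prove \eqref{rank}. A positive answer to the first problem would give Kur=Teich at every point of $\T$.

\begin{problem}
Is the rank of the flux group of a non-uniruled compact K\"ahler manifold $X$ always equal to $\dim_\R\Aut^0(X)$?
\end{problem}

The smooth category lies between the two that we have compared.

\begin{problem}
Are the automorphisms of Theorem \ref{examples} smoothly isotopic to the identity?
\end{problem}

If this is the case for $S_3$ or $S'$, Catanese's original question has a negative answer for minimal surfaces of general type. If not, these automorphisms are exotic diffeomorphisms of finite order.

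Finally, Corollary \ref{unif} uses a covering which may be infinite. Finite level structures are known in special cases, for instance for hypersurfaces \cite{JL}.

\begin{problem}
Does every connected component of the stack of canonically polarized manifolds have a finite \'etale covering with trivial isotropy groups?
\end{problem}

\end{document}
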